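\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\title{A formula for the distance between two multivariate stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multivariate stable distributions, hidden regular variation, total variation, Hellinger distance, relative entropy.}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the total variation distance, Hellinger distance and relative entropy between two stable distributions on $\R^n$ in terms of their L\'evy measures. The laws need not be symmetric or have the same index, and their spectral measures may be singular. The last two formulas hold when the spectral measures are not carried by a hemisphere, and they contain a weight which records the \emph{hidden regular variation} of one of the laws. As applications we obtain the optimal rate of approximation by finitely supported spectral measures, and we show that the decay rate in a given direction determines how hard it is to detect dependence in that direction.
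\end{abstract}

\section{Main result and remarks}

Forsstr\"om and Steif \cite{FS} showed that the probability that a symmetric stable vector lies in a remote set is governed by the number of jumps needed to reach it. They also noticed that these hidden tails can be destroyed when the spectral measure is replaced by a discrete one, even though the law hardly moves in total variation. This leaves a basic question: how far apart are two stable laws with given spectral measures, and which notions of distance see the hidden tails? Theorem~\ref{thm:main} answers this with matching upper and lower bounds. Standard facts and earlier work are collected in Section~\ref{sec:back}.

Let $n\ge2$. A stable law $\mu$ on $\R^n$ with index $\alpha\in(0,2)$, spectral measure $\Lambda$ and shift $b$ has characteristic function $e^{-\Psi}$, where
\[
\Psi(\theta)=-i\theta\cdot b+\int\bigl(1-e^{i\theta\cdot y}+i\theta\cdot y\,1_{|y|\le1}\bigr)\,\nu(dy),\qquad
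\nu(E)=C_\alpha\int_0^\infty\Lambda\{x: sx\in E\}\,\alpha s^{-1-\alpha}ds .
\]
Here $C_\alpha$ is the usual tail constant. For $\kappa\in(0,1)$, let $\cS_\kappa$ be the class of such laws with
\[
\kappa\le\alpha\le2-\kappa,\qquad |b|,\ \Lambda(\Sp)\le1/\kappa,\qquad \int|\theta\cdot x|\,d\Lambda(x)\ge\kappa\quad\text{for all }\theta\in\Sp .
\]
Let $\cS^+_\kappa$ be the subclass in which the last bound holds with $(\theta\cdot x)_+$ in place of $|\theta\cdot x|$. Every non-Gaussian stable law with a density $p$ lies in some $\cS_\kappa$. It lies in some $\cS_\kappa^+$ unless $\Lambda$ is carried by a closed hemisphere, which never happens in the symmetric case. Objects belonging to a second law $\mu'$ carry a prime.

Two functions enter the formula. Fix a smooth probability density $\varphi$ supported in the unit ball, and let
\begin{equation}\label{eq:D}
D(x)\coloneqq\int\bigl(\varphi(x-y)-\varphi(x)+y\cdot\nabla\varphi(x)1_{|y|\le1}\bigr)\,(\nu'-\nu)(dy)-(b'-b)\cdot\nabla\varphi(x).
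\end{equation}
For $|x|>2$ this is simply $(\nu'-\nu)*\varphi(x)$. Next, let $T_1,\dots,T_n,\Theta_1,\dots,\Theta_n$ be independent, with $P(T_i>t)=(1+t)^{-\alpha}$ for $t\ge0$ and $\Theta_i\sim\Lambda/\Lambda(\Sp)$. Let
\begin{equation}\label{eq:W}
W(x)\coloneqq P\bigl(|T_1\Theta_1+\dots+T_n\Theta_n-x|<1\bigr).
\end{equation}

Call $\Phi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is convex, $\Phi(0)=0<\Phi(1)$, and for some $K$ we have $\Phi(2u)\le K\Phi(u)$ for $u\ge0$ and $\Phi(uv)\le K\Phi(u)\Phi(v)$ for $u,v\ge1$. We write $\asymp$ when a ratio is bounded above and below by positive constants, which in the theorem depend only on $n$, $\kappa$, $\varphi$ and $\Phi$.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}[(i)]
\item If $\mu,\mu'\in\cS_\kappa$, then $\int|p'-p|\asymp\int|D|$.
\item If $\mu,\mu'\in\cS^+_\kappa$ and $\Phi$ is admissible, then
\[
1\wedge\int p\,\Phi\Bigl(\frac{|p'-p|}{p}\Bigr)\ \asymp\ 1\wedge\int W\,\Phi\Bigl(\frac{|D|}{W}\Bigr),
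\]
and the two integrals are finite or infinite together. In particular
\begin{align}
H^2(\mu,\mu')&\coloneqq\int\bigl(\sqrt{p'}-\sqrt p\bigr)^2\ \asymp\ \int\frac{D^2}{W+|D|},\label{eq:H}\\
\mathrm{KL}(\mu'\,|\,\mu)&\coloneqq\int p'\log\frac{p'}{p}\ \asymp\ \int|D|\log\Bigl(1+\frac{|D|}{W}\Bigr).\label{eq:KL}
\end{align}
\item If $\mu,\mu'\in\cS^+_\kappa$, then, with $E$ ranging over the Borel sets of positive volume,
\[
1\wedge\sup_E\Bigl|\frac{\mu'(E)}{\mu(E)}-1\Bigr|\ \asymp\ 1\wedge\sup_x\frac{|D(x)|}{W(x)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The function $D$ is linear in the L\'evy measures and involves one jump only. All dependence on multiple jumps sits in $W$, which is a local, finite-level counterpart of the $k$-jump limits in \cite{FS}. So total variation does not feel the hidden tails, while the other distances do.
\end{remark}

\begin{remark}
Part (iii) says when an approximation preserves all tail probabilities. Since $E$ may be any dilate of any set, every decay rate and every limiting constant is then preserved up to a small relative error. This happens precisely when the smoothed change in the L\'evy measure is everywhere small compared with $W$.
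\end{remark}

\begin{remark}
The choice $\Phi(u)=u^2$ gives the $\chi^2$-divergence, with $\int D^2/W$ on the right. The number of independent observations needed to tell $\mu$ from a nearby $\mu'$ is of order $1/H^2$. Hence \eqref{eq:H} gives this number for every pair in $\cS_\kappa^+$.
\end{remark}

\begin{remark}
The result has limitations. The constants depend on the dimension, and they are not claimed to be uniform as $\alpha\to2$. If a spectral measure is carried by a hemisphere, the density has light tails or vanishes in some directions, and we prove only (i).
\end{remark}

\section{Background}\label{sec:back}

\subsection{Stable random vectors}
For general theory see \cite{ST,Sa}. We use the Fourier transform $\hat g(\theta)=\int e^{i\theta\cdot x}g(x)\,dx$. With $\Delta\coloneqq\Psi-\Psi'$, definition \eqref{eq:D} reads $\hat D=\Delta\hat\varphi$. If $\Lambda$ is symmetric and $b=0$, then $\Psi(\theta)=\int|\theta\cdot x|^\alpha d\Lambda(x)$.

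Let $\bar\nu$ be the restriction of $\nu$ to $\{|y|>1\}$, and write
\begin{equation}\label{eq:split}
\Psi=\Psi_0+\bar\nu(\R^n)-\hat{\bar\nu}.
\end{equation}
Uniformly over $\cS_\kappa$, the function $\Psi_0$ is smooth, each of its derivatives is $O(1+|\theta|^2)$, and $\operatorname{Re}\Psi_0\ge c|\theta|^\alpha-C$. Hence the functions $e^{-(1-t)\Psi_0-t\Psi_0'}$, for $t\in[0,1]$ and $\mu,\mu'\in\cS_\kappa$, form a bounded subset of the Schwartz space.

A change of variables gives, for every $\lambda>0$,
\begin{equation}\label{eq:scale}
\Psi(\lambda\theta)=\lambda^\alpha\Psi(\theta)+i\theta\cdot b_\lambda
\end{equation}
for some vector $b_\lambda$. For $\lambda\le1/2$ one has $|b_\lambda|\le C\lambda^{\alpha\wedge1}\log(1/\lambda)$.

\subsection{Related work}
Two-sided formulas for the total variation distance between Gaussian vectors are given in \cite{DMR}. For stable vectors, approximation by discrete spectral measures goes back to \cite{BNR}, and upper bounds in terms of the spectral measures were developed in \cite{DN}. Bounds for marginals of general L\'evy processes appear in \cite{MR}, and rates in total variation for the stable central limit theorem in \cite{LXY}. We know of no earlier two-sided formula for general spectral measures, for any of the distances above.

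The directional decay of stable densities was studied in \cite{PT,Hi,Wa}. Lemma~\ref{lem:W} is an estimate of this kind, proved here in the form we need. The inversion step in Proposition~\ref{prop:point} is Wiener's local argument. Its use in an algebra of functions with dominated tails follows the idea of Chover, Ney and Wainger \cite{CNW}.

\section{Proof of Theorem~\ref{thm:main}}

We first show that $W$ is comparable to $p$ and is reproduced by convolution. We then bound each of $p'-p$ and $D$ pointwise by a convolution of the other. Part (i) follows at once, and the remaining parts need one more lemma.

Let $\pi$ be the law of $T_1\Theta_1$, and let $\pi_\delta$ be its restriction to $\{|y|\le\delta\}$. Put $W_r(x)=\pi^{*n}(B(x,r))$, so that $W=W_1$. Constants $c,C,A$ depend only on $n,\kappa,\varphi,\Phi$ and on the parameters indicated.

\begin{lemma}\label{lem:cara}
For $\delta>0$ we have $\pi^{*(n+1)}\le C_\delta\,\pi^{*n}*\pi_\delta$.
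\end{lemma}

\begin{proof}
Let $f(s)=\alpha(1+s)^{-1-\alpha}$ and $c_\delta=P(T_1\le\delta)$. Define $\gamma:[0,\infty)\to[0,\delta)$ by $P(T_1\le\gamma(s))=c_\delta P(T_1\le s)$. Then $\gamma(s)\le s$ and $f(\gamma)\gamma'=c_\delta f$.

Condition on the directions $\Theta_1,\dots,\Theta_{n+1}$, and choose $a\ne0$ with $\sum a_j\Theta_j=0$. The sum $\sum s_j\Theta_j$ is constant on each line $s(u)=s+ua$. Fix such a line. Let $I$ be the interval on which all $s_j(u)\ge0$, and put $F(u)=\prod_jf(s_j(u))$. For $a_j\neq0$ let $u_j$ be the zero of $s_j(\cdot)$.

For $u\in I$, the nearest of these zeros is an endpoint $u_i$ of $I$. Move $u$ towards $u_i$, to the point $u'\in I$ with $s_i(u')=\gamma(s_i(u))$. Since $|u'-u|\le|u-u_i|\le|u-u_j|$, we have $s_j(u')\le2s_j(u)$. Therefore $f(s_j(u))\le8f(s_j(u'))$ for $j\ne i$. Changing variables from $u$ to $u'$, separately for each of the at most two endpoints, gives
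\[
\int_IF\,du\le\frac{2\cdot8^n}{c_\delta}\int_IF\,1\{\min_js_j(u)\le\delta\}\,du .
\]
Integrate over the lines on which $\sum s_j\Theta_j$ lies in a given Borel set, and then over the directions. A union bound over $j$ and exchangeability finish the proof.
\end{proof}

\begin{lemma}\label{lem:W}
The following hold uniformly over $\mu\in\cS^+_\kappa$.
\begin{enumerate}[(a)]
\item For each $R$, $W(x+y)\asymp W(x)$ when $|y|\le R$. Also $W(2x)\asymp W(x)$ and $W(x)\ge c(1+|x|)^{-A}$.
\item $\bar\nu*W\le CW$ and $W*W\asymp W$.
\item $p\asymp W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support of $\Lambda$ generates $\R^n$ as a convex cone. By Carath\'eodory's theorem, every $z$ is a nonnegative combination of $n$ of its points, so $W_r(z)>0$. The quantity $W_r(z)$ is lower semicontinuous in $(\alpha,\Lambda,z)$, and the allowed pairs $(\alpha,\Lambda)$ form a weakly compact set. Hence $W_r(z)\ge c_{r,R}$ for $|z|\le R$. Applying Lemma~\ref{lem:cara} $n$ times with $\delta=r/(2n)$, we get
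\begin{equation}\label{eq:radii}
c_{r/2,R}\,W_R(x)\le\pi^{*2n}(B(x,r/2))\le C_\delta^n\,W_r(x).
\end{equation}
Thus all the $W_r$ are comparable, which gives the first claim in (a). The variables $T_i$ and $T_i/2$ have comparable densities, so $W_2(2x)\asymp W(x)$. This gives the second claim, and the third follows by iteration.

Lemma~\ref{lem:cara} with $\delta=1$ shows that $\pi*W\le CW_2\le CW$. Since $\bar\nu\le C\pi$ and $W=\pi^{*n}*1_{B(0,1)}$, the upper bounds in (b) follow. The bound $W*W\ge cW$ follows from (a).

By \eqref{eq:split}, $p$ is the convolution of a Schwartz function $q$ with the compound Poisson law generated by $\bar\nu$. We have $|q|\le CW$ by (a) and $\bar\nu^{*m}*W\le C^mW$ by (b). So $p\le CW$.

For the lower bound, choose $c_0>0$ with $c_0\pi\le\nu$. Then $\mu$ is the convolution of the compound Poisson law generated by $c_0\pi$ with another infinitely divisible law. These other laws form a tight family, and their characteristic functions are at most $Ce^{-c|\theta|^\kappa}$ in modulus. Their densities are therefore uniformly Lipschitz, and each is at least $c$ on some ball $B(z,r)$ with $|z|\le C$ and $r\ge c$. Keeping only the term with $n$ jumps gives $p(x)\ge cW_r(x-z)\ge cW(x)$.
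\end{proof}

Now fix $\mu,\mu'$. If both lie in $\cS_\kappa^+$, put $V=W*W'$. For part (i), define $V$ in the same way after adding to each spectral measure its reflection, which puts both laws in $\cS^+_{\kappa/2}$. In either case Lemma~\ref{lem:W} gives
\begin{equation}\label{eq:V}
\int V\le C,\quad V*V\le CV,\quad(\bar\nu+\bar\nu')*V\le CV,\quad V(2x)\asymp V(x)\ge c(1+|x|)^{-A}.
\end{equation}
For $g\in L^1$ and $M\ge2$ set
\[
g_l(x)=2^{ln}|g(2^lx)|,\qquad \cT_Mg=\sum_{l\ge0}M^{-l}g_l .
\]

\begin{proposition}\label{prop:point}
For every $M\ge2$,
\[
|p'-p|\le C_M\,V*\cT_MD\qquad\text{and}\qquad|D|\le C_M\,V*\cT_M(p'-p).
\]
\end{proposition}

Let $\cA$ be the space of Fourier transforms $\hat k$ for which $\|\hat k\|\coloneqq C_0\operatorname{ess\,sup}|k|/V$ is finite. By \eqref{eq:V} we can choose $C_0\ge1$ so that $\cA$ is a Banach algebra under pointwise multiplication. The same bounds and \eqref{eq:split} yield three facts.
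\begin{description}
\item[(A1)] The norm $\|\psi\|$ is bounded by a fixed Schwartz seminorm of $\psi$.
\item[(A2)] $\|m(2^j\,\cdot)\|\le C^{|j|}\|m\|$ for $j\in\mathbb Z$.
\item[(A3)] $\|\Psi\psi\|+\|\Psi'\psi\|\le C_\psi$ for every Schwartz function $\psi$.
\end{description}
Fix a smooth $\chi$ which equals $1$ on $\{|\theta|\le1\}$ and vanishes outside $\{|\theta|<2\}$. The next lemma says that $\Delta$ is controlled everywhere by its low frequencies.

\begin{lemma}\label{lem:low}
Let $g\in L^1$, $m\in\cA$ and $J\in\mathbb N$, and suppose that $\Delta=m\hat g$ on $\{|\theta|\le2^{-J}\}$. Then for every Schwartz function $\psi$ we have $\Delta\psi=\hat h$ with
\[
|h|\le C_{J,M,\psi}\,\|m\|\;V*\cT_Mg .
\]
The constant is uniform over bounded sets of $\psi$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, the function $\Psi(2\theta)-2^\alpha\Psi(\theta)$ is linear in $\theta$, and similarly for $\Psi'$. So for each $\theta$, the sequence $k\mapsto\Delta(2^k\theta)$ satisfies the linear recurrence with characteristic polynomial $(z-2)(z-2^\alpha)(z-2^{\alpha'})$. Consequently, for $j\ge0$,
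\[
\Delta(\theta)=\sum_{l=j+J+1}^{j+J+3}c_{jl}\,\Delta(2^{-l}\theta),\qquad|c_{jl}|\le C^{j+J},
\]
where the $c_{jl}$ do not depend on $\theta$.

Put $\psi_0=\psi\chi$ and $\psi_j=\psi\cdot(\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot))$ for $j\ge1$. By (A1), $\|\psi_j\|\le C_{N,\psi}N^{-j}$ for every $N$. On the support of $\psi_j$ we have $|2^{-l}\theta|\le2^{-J}$ for each $l$ in the sum above. Therefore
\[
\Delta\psi=\sum_{j\ge0}\sum_lc_{jl}\,\psi_j\,m(2^{-l}\cdot)\,\hat g(2^{-l}\cdot).
\]
By (A2), the inverse transform of the term $(j,l)$ is at most $C_{J,N,\psi}(C/N)^j\|m\|\,V*g_l$ in modulus. Each $l$ occurs for at most three values of $j$. Taking $N\ge CM$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
We have
\[
\hat p'-\hat p=\int_0^1\Delta\,e^{-(1-t)\Psi-t\Psi'}dt=\int_0^1\Delta\,\psi^{(t)}\,\hat\eta_t\,dt .
\]
Here the functions $\psi^{(t)}=e^{-(1-t)\Psi_0-t\Psi'_0}$ form a bounded set of Schwartz functions, and $\eta_t$ is the compound Poisson law generated by $(1-t)\bar\nu+t\bar\nu'$. By \eqref{eq:V}, $\eta_t*V\le CV$. Choose $J$ so that $\hat\varphi$ has no zero on $\{|\theta|\le2^{1-J}\}$. Lemma~\ref{lem:low}, with $g=D$, $m=\chi(2^J\cdot)/\hat\varphi$ and $\psi=\psi^{(t)}$, gives the first inequality.

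For the second, observe that $\Delta=F(\Psi,\Psi')(\hat p'-\hat p)$ near the origin, where
\[
F(u,v)=e^u\frac{u-v}{e^{u-v}-1}.
\]
The power series of $F$ converges absolutely for $|u|,|v|\le1$. Put $u_J=\chi\,\Psi(2^{-J}\cdot)$ and $v_J=\chi\,\Psi'(2^{-J}\cdot)$. By \eqref{eq:scale}, (A1) and (A3), the norms $\|u_J\|$ and $\|v_J\|$ tend to $0$ as $J\to\infty$, uniformly in $\mu$ and $\mu'$. Fix $J$ for which both are at most $1$. Then the series for $m_0=\chi F(u_J,v_J)$ converges in $\cA$, and $\|m_0\|\le C$.

By (A2), $m=m_0(2^J\cdot)$ also has bounded norm, and $\Delta=m\,(\hat p'-\hat p)$ on $\{|\theta|\le2^{-J}\}$. Now apply Lemma~\ref{lem:low} with $g=p'-p$ and $\psi=\hat\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Integrate the two inequalities of Proposition~\ref{prop:point} with $M=2$, and use $\|\cT_2g\|_1=2\|g\|_1$.
\end{proof}

For the other parts we must pass from $V$, which depends on both laws, to $W$. From now on $\mu,\mu'\in\cS_\kappa^+$. Let
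\[
\cJ(g)=\int W\,\Phi(|g|/W)\quad\text{in part (ii)},\qquad\cJ(g)=\sup|g|/W\quad\text{in part (iii)}.
\]
In both cases $\cJ$ is convex and increasing in $|g|$, and $\cJ(2g)\le C\cJ(g)$. Hence $\cJ(g+h)\le C(\cJ(g)+\cJ(h))$. Replacing $W$ by a comparable function changes $\cJ$ by a bounded factor. In particular, by Lemma~\ref{lem:W}(c), the integral or supremum on the left in (ii) or (iii) is comparable to $\cJ(p'-p)$.

\begin{lemma}\label{lem:J}
There is $M$, depending only on $n,\kappa,\Phi$, such that $\cJ(\cT_Mg)\le C\cJ(g)$. Moreover, $\cJ(W*|g|)\le C\cJ(g)$, and
\[
\cJ(|g|*|h|)\le C\bigl(\cJ(g)+\cJ(h)+\cJ(g)\cJ(h)\bigr).
\]
\end{lemma}

\begin{proof}
Since $W(2x)\asymp W(x)$, we have $\cJ(g_l)\le C_1^l\cJ(g)$. Write $\cT_Mg$ as the convex combination, with weights $2^{-l-1}$, of the functions $2(2/M)^lg_l$. This gives the first claim with $M=2\max(C_1,1)$.

For the supremum, the other two claims follow directly from $W*W\le CW$. For the integral, let $u=|g|/W$ and $v=|h|/W$. Use $W*W\asymp W$, and apply Jensen's inequality to the probability density $y\mapsto W(y)W(x-y)/(W*W)(x)$. This gives
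\[
\cJ(|g|*|h|)\le C\iint W(y)W(z)\,\Phi\bigl(u(y)v(z)\bigr)\,dy\,dz .
\]
The choice $h=W$ proves the second claim.

Convexity gives $\Phi(uv)\le u\Phi(v)$ when $u\le1$. So for all $u,v\ge0$,
\[
\Phi(uv)\le u\Phi(v)+v\Phi(u)+K\Phi(u)\Phi(v).
\]
Together with $u\le1+\Phi(u)/\Phi(1)$ and $\int W\le C$, this proves the third claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
We begin with the upper bound. From \eqref{eq:D},
\[
\bar\nu'*\varphi\le\bar\nu*\varphi+|D|+C1_{B(0,3)} .
\]
Also $\pi'\le\pi'_1+C\bar\nu'$, and $W\le C\varphi*W$ by Lemma~\ref{lem:W}(a). Hence $\pi'*W\le C(W+|D|*W)$. Iterating,
\[
V\le C\,\pi'^{*n}*W\le C\sum_{k=0}^n|D|^{*k}*W .
\]
Insert this in the first inequality of Proposition~\ref{prop:point} and apply Lemma~\ref{lem:J} repeatedly. We obtain
\begin{equation}\label{eq:up}
\cJ(p'-p)\le C\,\cJ(D)\bigl(1+\cJ(D)\bigr)^n .
\end{equation}

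For the lower bound, Lemma~\ref{lem:W} gives $W'\le Cp'\le C(W+|p'-p|)$. Therefore $V\le C(W+W*|p'-p|)$. The second inequality of Proposition~\ref{prop:point} and Lemma~\ref{lem:J} now yield
\begin{equation}\label{eq:down}
\cJ(D)\le C\,\cJ(p'-p)\bigl(1+\cJ(p'-p)\bigr).
\end{equation}
Inequalities \eqref{eq:up} and \eqref{eq:down} prove (iii) and the general statement in (ii).

It remains to deduce \eqref{eq:H} and \eqref{eq:KL}. For $t\ge0$ and $u=|t-1|$,
\[
(\sqrt t-1)^2\asymp\frac{u^2}{1+u},\qquad t\log t-t+1\asymp u\log(1+u),
\]
and both functions of $u$ are admissible. For these two choices the minima with $1$ may be dropped, because all the integrals are bounded by a constant. Indeed, $|D|+|p'-p|\le CV\le C$ by (A3) and Lemma~\ref{lem:W}, $1/W\le C(1+|x|)^A$, and $\int V(x)\log(2+|x|)\,dx\le C$.
\end{proof}

\section{Examples}

In this section all laws are symmetric, with $b=0$ and a common index $\alpha$. We take $\varphi$ radial with $\varphi(0)>0$. For a unit vector $v$, let $D_v$ be the function \eqref{eq:D} when $\Lambda'-\Lambda=(\delta_v+\delta_{-v})/2$. It vanishes at distance more than $1$ from the line $\R v$, and $|D_v(x)|\le C(1+|x|)^{-1-\alpha}$. On a thin tube around this line, $D_v(x)\ge c|x|^{-1-\alpha}$ for $|x|\ge2$.

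\begin{example}
We first express total variation directly on the sphere. Let $\mathcal G$ be the set of continuous, even, $\alpha$-homogeneous functions $G$ on $\R^n$ such that
\[
|G(x+y)+G(x-y)-2G(x)|\le|y|^\alpha\quad\text{for all }x,y.
\]

\begin{proposition}\label{prop:tv}
For $\mu,\mu'\in\cS_\kappa$ as above, $\displaystyle\int|p'-p|\asymp\sup_{G\in\mathcal G}\int G\,d(\Lambda'-\Lambda)$.
\end{proposition}

\begin{proof}
For $u$ bounded with bounded second derivatives, put
\[
G_u(x)=\frac{\alpha C_\alpha}2\int_0^\infty\bigl(u(sx)+u(-sx)-2u(0)\bigr)s^{-1-\alpha}ds .
\]
For an even Schwartz function $\zeta$, let $D^\zeta$ have Fourier transform $\Delta\hat\zeta$. By Fubini's theorem, for bounded $h$,
\begin{equation}\label{eq:dual}
\int h\,D^\zeta=\int G_{h*\zeta}\,d(\Lambda'-\Lambda).
\end{equation}
If $|h|\le1$, the second differences of $G_{h*\varphi}$ are at most
\[
C\int_0^\infty\min(s^2|y|^2,1)\,s^{-1-\alpha}ds\le C|y|^\alpha .
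\]
So $\|D\|_1$ is at most a constant times the supremum.

Conversely, let $G\in\mathcal G$. Take an even Schwartz function $\omega$ with $\int\omega=1$ and $\hat\omega$ compactly supported. Put $\omega_s=s^n\omega(s\,\cdot)$, $\psi=\partial_s\omega_s|_{s=1}$, $w=G*\omega$ and $u=G*\psi$. Since $\psi$ is even with integral $0$, the bound on second differences gives $|u|\le C$. By homogeneity,
\[
G*\omega_s(x)=s^{-\alpha}w(sx),\qquad s\,\partial_s\bigl(s^{-\alpha}w(sx)\bigr)=s^{-\alpha}u(sx).
\]
As $w$ is smooth and even, it follows that
\[
\int_0^\infty\bigl(u(sx)-u(0)\bigr)s^{-1-\alpha}ds=\Bigl[s^{-\alpha}\bigl(w(sx)-w(0)\bigr)\Bigr]_{s=0}^{s=\infty}=G(x).
\]
Thus $G_u=\alpha C_\alpha G$. Choose $\zeta$ with $\hat\zeta=1$ on the support of $\hat\psi$, so that $u=u*\zeta$. By \eqref{eq:dual} and Lemma~\ref{lem:low},
\[
\int G\,d(\Lambda'-\Lambda)\le C\|D^\zeta\|_1\le C\|D\|_1 .
\]
Now apply Theorem~\ref{thm:main}(i).
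\end{proof}

\begin{remark}
For $\alpha<1$, the condition defining $\mathcal G$ is equivalent to $\alpha$-H\"older continuity, up to a constant depending on $\alpha$. Suppose that $\Lambda$ and $\Lambda'$ have the same mass. By Kantorovich duality, the total variation distance is then comparable to the optimal cost of transporting $\Lambda$ to $\Lambda'$ with cost function $|x-x'|^\alpha$.
\end{remark}
\end{example}

In the remaining examples $\mu$ is fixed and has a density, and constants may depend on $\mu$.

\begin{example}
We find the best possible rate in the discrete approximation of \cite{BNR,DN}. Let $e_N$ be the infimum of the total variation distance from $\mu$ over all symmetric $\alpha$-stable laws whose spectral measure has at most $N$ atoms and no other mass.

\begin{proposition}
We have $e_N\le CN^{-\alpha/(n-1)}$. If $\Lambda$ has a nonzero absolutely continuous part, then $e_N\asymp N^{-\alpha/(n-1)}$.
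\end{proposition}

\begin{proof}
Partition the sphere symmetrically into $O(\delta^{1-n})$ cells of diameter at most $\delta$. In each cell, replace $\Lambda$ by at most $n+1$ atoms with the same total mass and barycenter. For small $\delta$ the resulting laws lie in a fixed class $\cS_\kappa$.

Mollifying $G\in\mathcal G$ at scale $\delta$ with an even kernel changes it by $O(\delta^\alpha)$, and produces a function with Hessian $O(\delta^{\alpha-2})$. So on each cell $G$ is within $C\delta^\alpha$ of an affine function. Proposition~\ref{prop:tv} gives the upper bound.

For the lower bound, we may assume that $\mu'$ is close to $\mu$ in total variation. Comparing characteristic functions on $\Sp$ then places $\mu'$ in a fixed class $\cS_\kappa$. Let $R=LN^{1/(n-1)}$ with $L$ large. Let $E$ be the set of $y$ with $|y|>R$ at distance more than $2$ from the rays through the atoms of $\Lambda'$.

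The directions excluded from $E$ have surface measure at most $CNR^{1-n}=CL^{1-n}$. Hence $\nu(E)\ge cR^{-\alpha}$ once $L$ is large enough. On the $1$-neighborhood of $E$ we have $D=-\nu*\varphi$, so $\|D\|_1\ge\nu(E)$. Theorem~\ref{thm:main}(i) completes the proof.
\end{proof}
\end{example}

\begin{example}
Suppose that $\Lambda$ consists of masses $w_j>0$ at distinct pairs $\pm v_j$, $j\le m$. Let $\Lambda'$ have masses $w_j'$ at $\pm v_j'$. The Hellinger distance reacts much more strongly to the directions than to the weights.

\begin{proposition}
If $(w'_j,v'_j)$ is sufficiently close to $(w_j,v_j)$ for each $j$, then
\[
H^2(\mu,\mu')\asymp\sum_j\bigl(|w_j'-w_j|^2+|v_j'-v_j|^\alpha\bigr).
\]
\end{proposition}

\begin{proof}
Put $t_j=|v'_j-v_j|$. We have
\[
D=\sum_j2(w'_j-w_j)D_{v_j}+\sum_j2w_j'(D_{v_j'}-D_{v_j}).
\]
By Lemma~\ref{lem:W}, $W(x)\ge c(1+|x|)^{-1-\alpha}$ within bounded distance of $\R v_j$. Hence $|D_{v_j}|\le CW$, and the first sum contributes $O(\sum|w_j'-w_j|^2)$ to \eqref{eq:H}.

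On $\{|x|\le1/t_j\}$, the function $D_{v_j'}-D_{v_j}$ lives within bounded distance of $\R v_j$ and is $O(t_j(1+|x|)^{-\alpha})$. Outside this ball its $L^1$ norm is $O(t_j^\alpha)$. Its contribution is therefore at most
\[
C\int_0^{1/t_j}t_j^2(1+r)^{1-\alpha}dr+Ct_j^\alpha\le Ct_j^\alpha .
\]

For the lower bound, apply Proposition~\ref{prop:tv} to a multiple of a smooth $G$ which, on the sphere, equals $1$ near $\pm v_j$ and $0$ near the other atoms. This gives $H\ge c\int|p'-p|\ge c|w_j'-w_j|$.

Next let $E=\{|x|>L/t_j\}$ with $L$ a large constant. In $E$, the unit tube around $\R v_j$ misses all the other tubes. So $\int_E|D|\ge ct_j^\alpha$, while $\int_E(W+|D|)\le Ct_j^\alpha$. The Cauchy--Schwarz inequality and \eqref{eq:H} give $H^2\ge ct_j^\alpha$.
\end{proof}
\end{example}

\begin{example}
Our last example adds a weak common factor. Let $X\sim\mu$, let $v\in\Sp$, and let $S$ be an independent standard symmetric $\alpha$-stable variable. Let $\mu_\varepsilon$ be the law of $X+\varepsilon^{1/\alpha}Sv$. Here $D=\varepsilon D_v$, so the total variation distance is of order $\varepsilon$ whatever $v$ is. The other distances depend on the decay rate of $\mu$ in the direction $v$.

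\begin{proposition}\label{prop:detect}
Suppose that $p(rv)\asymp r^{-\beta}$ for $r\ge1$. Then, for $\varepsilon\le1/2$,
\[
H^2(\mu,\mu_\varepsilon)\asymp\mathrm{KL}(\mu_\varepsilon\,|\,\mu)\asymp
\begin{cases}
\varepsilon^2&\text{if }\beta<1+2\alpha,\\
\varepsilon^2\log(1/\varepsilon)&\text{if }\beta=1+2\alpha,\\
\varepsilon^{(\beta-1)/(\beta-1-\alpha)}&\text{if }\beta>1+2\alpha .
\end{cases}
\]
The $\chi^2$-divergence of $\mu_\varepsilon$ from $\mu$ is finite only in the first case.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:W}, $W(x)\asymp(1+|x|)^{-\beta}$ on the support of $D_v$. For each admissible $\Phi$, the bounds on $D_v$ give
\[
\int W\,\Phi\Bigl(\frac{|D|}W\Bigr)\asymp\int_1^\infty r^{-\beta}\,\Phi\bigl(\varepsilon r^{\beta-1-\alpha}\bigr)\,dr .
\]
The choice $\Phi(u)=u^2$ proves the last claim. It also shows that the integrals in \eqref{eq:H} and \eqref{eq:KL} are of order $\varepsilon^2$ when $\beta<1+2\alpha$.

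Otherwise, put $R=\varepsilon^{-1/(\beta-1-\alpha)}$ and split the integral at $R$. For both \eqref{eq:H} and \eqref{eq:KL}, it is comparable to
\[
\varepsilon^2\int_1^Rr^{\beta-2-2\alpha}dr+\varepsilon R^{-\alpha}.
\]
Evaluating this gives the other two cases.
\end{proof}

If $X$ has i.i.d.\ components and $v$ has exactly $k\ge2$ nonzero coordinates, then $\beta=k(1+\alpha)$. Detecting the common factor therefore takes a number of observations of order
\[
\varepsilon^{-1-\frac{\alpha}{(k-1)(1+\alpha)}} .
\]
The more jumps are needed to imitate the factor, the easier it is to find. With $k=n=3$ this is, up to a change of scale, the permutation invariant model in the last example of \cite{FS}.

If instead $X$ is isotropic in the plane, then $\beta=2+\alpha$, and there is a phase transition at $\alpha=1$. The relative entropy is of order $\varepsilon^{1+\alpha}$, $\varepsilon^2\log(1/\varepsilon)$ or $\varepsilon^2$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.
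\end{example}

\end{document}
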